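\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=25mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cw}{\mathcal{C}_\omega}
\newcommand{\Sup}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\Large Fundamental solutions in cones as extremal supersolutions of nonlinear integral equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short, self-contained proof of the theorem of Nornberg, dos Prazeres and Quaas on the two positive homogeneous solutions of
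\[
\F(u)=0\ \text{ in }\Cw,\qquad u=0\ \text{ in }\R^N\setminus\Cw,
\]
where $\Cw$ is a cone and $\F$ is an integral operator of Pucci or Isaacs type. The exponents that admit a positive homogeneous supersolution form a compact set, and we show that at its two endpoints every such supersolution is already a continuous solution. No Dirichlet problem is solved, and no degree theory, H\"older estimate or boundary Harnack inequality is used.

The proof needs no restriction on the ellipticity constants or on the aperture of the cone. It applies to nonsmooth cones, and it shows that each solution is unique up to a positive factor.
\end{abstract}

\noindent\textbf{Keywords.} Nonlinear integral operators; cones; fundamental solutions; viscosity supersolutions.

\smallskip
\noindent\textbf{MSC2020.} 47G20, 45K05, 35J60, 35D40.

\section{Introduction}

Positive homogeneous solutions describe how an elliptic equation behaves near the vertex of a cone and at infinity. Their degrees determine critical exponents in Liouville theorems and rates of growth at corners. The aim of this note is to construct them, for fully nonlinear integral operators, by touching arguments alone.

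Given $N\ge2$ and an open set $\emptyset\ne\omega\subsetneq S^{N-1}$, let $\Cw=\{te: t>0,\ e\in\omega\}$. We consider
\begin{equation}\label{problem}
\F(u)=0\ \text{ in }\Cw,\qquad u=0\ \text{ in }\R^N\setminus\Cw .
\end{equation}
To describe the operator, fix $\alpha\in(0,1)$ and $0<\lambda\le\Lambda$. For even kernels with $\lambda\le |y|^{N+2\alpha}K(y)\le\Lambda$, put
\[
L_K(u)(x)=\int_{\R^N}\delta(u,x,y)K(y)\dd y,\qquad \delta(u,x,y)=u(x+y)+u(x-y)-2u(x).
\]
Then $\F$ is one of the Pucci operators
\begin{equation}\label{pucci}
\M^+(u)=\sup_K L_K(u),\qquad \M^-(u)=\inf_K L_K(u),
\end{equation}
or, more generally, belongs to the class $\mathcal E$ of Section~\ref{sec:prel}, which also contains Isaacs operators. A \emph{fundamental solution of exponent} $\beta\ne0$ is a viscosity solution of \eqref{problem} that is continuous in $\R^N\setminus\{0\}$, positive in $\Cw$, and $-\beta$ homogeneous.

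For second order equations, such solutions were found by Miller \cite{Mi} for Pucci operators in symmetric cones, and by Armstrong, Sirakov and Smart \cite{ASS} for general operators in smooth cones. The latter work defines the exponents by optimizing over homogeneous supersolutions, as is done for principal eigenvalues in \cite{BNV}. It then obtains the solutions by a topological argument.

In the nonlocal setting, Ba\~nuelos and Bogdan \cite{BB} treated the fractional Laplacian in cones. Felmer and Quaas \cite{FQ} found the radial fundamental solutions of $\M^\pm$, which are governed by dimension-like numbers $\tilde N^\pm$. The theorem that concerns us is due to Nornberg, dos Prazeres and Quaas \cite[Theorem 1.1]{NPQ}. For a proper $C^2$ domain $\omega$, it gives a unique exponent in $(0,N)$ if $\tilde N^+>2\alpha$, and a unique exponent in $(-2\alpha,0)$ if $\tilde N^+<2\alpha$ or $\omega$ lies in a hemisphere.

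The proof in \cite{NPQ} builds a comparison principle in the cone from Dirichlet problems in Lipschitz domains and the boundary Harnack inequality. It then solves an auxiliary problem by Perron's method, obtains compactness from H\"older estimates up to the boundary, and follows an unbounded Leray--Schauder continuum. Recently Biswas and Quaas \cite{BQ} studied the fractional $p$-Laplacian in cones, also by continuation and regularity theory, and with no restriction on the dimension.

We prove the following form of the theorem. Our only assumption on $\omega$ is that
\begin{equation}\label{density}
\limsup_{r\to0}\frac{|B_r(x)\setminus\Cw|}{|B_r|}>0\qquad\text{for every }x\in S^{N-1}\setminus\omega .
\end{equation}
Every proper $C^2$ or Lipschitz domain satisfies \eqref{density}, so all the cases of \cite[Theorem 1.1]{NPQ} are included.

\begin{theorem}\label{main}
Let $\alpha\in(0,1)$ and $\F\in\mathcal E$, and assume \eqref{density}.
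\begin{enumerate}[(a)]
\item There is exactly one $\beta^+>0$ for which \eqref{problem} has a fundamental solution $\phi^+$ of exponent $\beta^+$. It satisfies $\beta^+<N$.
\item There is exactly one $\beta^-<0$ for which \eqref{problem} has a fundamental solution $\phi^-$ of exponent $\beta^-$. It satisfies $\beta^->-2\alpha$.
\end{enumerate}
Moreover, $\phi^+$ and $\phi^-$ are unique up to positive factors.
\end{theorem}

The model for the proof is Wielandt's extremal argument for positive matrices \cite{W}. Let $A$ have positive entries, and let $\mu$ be the least number for which $Au\le\mu u$ has a positive solution $u$. If one of these inequalities were strict, lowering the corresponding coordinate of $u$ slightly would make all of them strict, and $\mu$ could be decreased. Hence $Au=\mu u$. Our kernels are positive in the same sense: lowering a supersolution on one open set improves the inequality uniformly wherever the function is unchanged, even near $\partial\Cw$. This replaces both the topological argument and the boundary theory.

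Several ingredients come from earlier work. The extremal definition of $\beta^\pm$ and the use of concave powers are those of \cite{ASS,NPQ}. The geometric mean in Lemma~\ref{lem:open} goes back to Kingman \cite{K}. A perturbation of the same form, a quantitative gain from concavity, and the use of the exterior condition at $\beta=0$ all appear in \cite{BQ}. The lowering in Lemma~\ref{lem:critical} is the bump construction of Ishii \cite{I}. Mou \cite{Mou} used a weak Harnack inequality to prove continuity of nonlocal Perron solutions, and we use a short form of that inequality due to Ros-Oton and Serra \cite{RS}. Half-relaxed limits and doubling of variables are standard \cite{CIL}. We prove everything that we use.

Section~\ref{sec:prel} contains two lemmas on viscosity supersolutions, and Section~\ref{sec:fund} contains the proof of Theorem~\ref{main}.

\section{Preliminaries}\label{sec:prel}

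The class $\mathcal E$ consists of $\M^+$, $\M^-$ and the Isaacs operators $\inf_a\sup_bL_{K^{a,b}}$ and $\sup_a\inf_bL_{K^{a,b}}$, where the kernels $K^{a,b}$ are as above and are $-(N+2\alpha)$ homogeneous. We work in the space $L^1_\alpha$ of measurable functions $u:\R^N\to\R$ with
\[
\|u\|:=\int_{\R^N}\frac{|u(y)|}{(1+|y|)^{N+2\alpha}}\dd y<\infty .
\]
We call $\psi$ \emph{regular at} $x$ if $\psi\in L^1_\alpha$ and $\psi$ is $C^2$ near $x$.

Let $\F\in\mathcal E$ and $P(s)=\Lambda s^+-\lambda s^-$. Whenever the integrals involved converge absolutely, the definition of $\F$ gives
\begin{gather}
\F\big(k\,u(t\,\cdot)\big)(x)=k\,t^{2\alpha}\F(u)(tx)\qquad\text{for }k,t>0,\label{scale}\\
\F(u)(x)-\F(v)(z)\le\int_{\R^N}\frac{P\big(\delta(u,x,y)-\delta(v,z,y)\big)}{|y|^{N+2\alpha}}\dd y .\label{basic}
\end{gather}
In particular, $\M^-(\psi-\xi)\le\F(\psi)-\F(\xi)\le\M^+(\psi-\xi)$ at any point $x$ where $\psi$ and $\xi$ are regular. If in addition $\psi\le\xi$ with equality at $x$, then
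\begin{equation}\label{touch}
\F(\psi)(x)+2\lambda\int_{\R^N}\frac{(\xi-\psi)(y)}{|x-y|^{N+2\alpha}}\dd y\le\F(\xi)(x).
\end{equation}
We also have
\begin{equation}\label{cont}
\F(\psi_j)(x_j)\to\F(\psi)(x)\quad\text{if $x_j\to x$, and $\psi_j\to\psi$ both in $L^1_\alpha$ and in $C^2$ near $x$.}
\end{equation}
Indeed, in \eqref{basic} the region $|y|<\rho$ contributes $O(\rho^{2-2\alpha})$ uniformly in $j$. The rest tends to zero, because translations are continuous in $L^1_\alpha$.

We write $u_*$ and $u^*$ for the lower and upper semicontinuous envelopes of $u$.

\begin{definition}
Let $u\in L^1_\alpha$ be bounded near $x$. A \emph{lower test function} for $u$ at $x$ is a function $\psi$, regular at $x$, with $\psi\le u$ in $\R^N$ and $\psi(x)=u_*(x)$. We say that $\F(u)\le A$ at $x$ if $\F(\psi)(x)\le A$ for every such $\psi$. \emph{Upper test functions} and the inequality $\F(u)\ge A$ are defined symmetrically, with $u^*$.
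\end{definition}

For continuous functions this is the notion of \cite{CS,NPQ}, since a local test function becomes a global one when it is extended by $u$. Statements about supersolutions pass to subsolutions on replacing $u$ by $-u$ and $\F$ by $-\F(-\,\cdot)\in\mathcal E$.

The first lemma says that a test function gains the whole gap separating it from $u$. Its last assertion is \cite[Lemma 3.3]{CS}.

\begin{lemma}\label{lem:gain}
Suppose that $\F(u)\le A$ at $x$, and let $\psi$ be a lower test function for $u$ at $x$. If $|x|\le2$, then
\begin{equation}\label{gain}
\F(\psi)(x)\le A-c_0\|u-\psi\|,\qquad c_0:=2^{1-N-2\alpha}\lambda .
\end{equation}
For any $x$, if $u(x)=\psi(x)$, the integrals defining $\F(u)(x)$ converge absolutely and $\F(u)(x)\le A$.
\end{lemma}

\begin{proof}
Let $\psi_\rho$ be equal to $\psi$ in $B_\rho(x)$ and to $u$ elsewhere. It is a lower test function, so \eqref{touch} gives
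\[
\F(\psi)(x)+2\lambda\int_{|y-x|>\rho}\frac{(u-\psi)(y)}{|x-y|^{N+2\alpha}}\dd y\le\F(\psi_\rho)(x)\le A .
\]
Let $\rho\to0$. If $|x|\le2$, then $|x-y|\le2(1+|y|)$, and \eqref{gain} follows. For any $x$, the integral over all of $\R^N$ is finite. When $u(x)=\psi(x)$, this gives the absolute convergence and, by \eqref{basic}, $\F(\psi_\rho)(x)\to\F(u)(x)$.
\end{proof}

Part (i) of the next lemma and its proof are taken from \cite[Theorem 2.2]{RS}.

\begin{lemma}\label{lem:harnack}
\begin{enumerate}[(i)]
\item If $v\ge0$ in $\R^N$ and $\M^-(v)\le A$ in $B_{2r}(x_0)$, with $A\ge0$, then
\[
\|v(x_0+r\,\cdot)\|\le C\Big(\inf_{B_r(x_0)}v+Ar^{2\alpha}\Big),\qquad C=C(N,\alpha,\lambda,\Lambda).
\]
\item If $\M^-(v)\le0$ near $x_0$, with no sign condition on $v$, then
\[
\frac1{|B_r|}\int_{B_r(x_0)}|v-v_*(x_0)|\to0\quad\text{as }r\to0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $x_0=0$.

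(i) By scaling, let $r=1$. Fix $\eta\in C_c^\infty(B_2)$ with $\eta\ge0$ and $\eta=1$ in $B_1$. Let $t\ge0$ be the largest number with $t\eta\le v$, so that $t\le\inf_{B_1}v$. By maximality, $t\eta=v_*$ at some point of the support of $\eta$. Then \eqref{gain} gives $c_0\|v-t\eta\|\le A+Ct$, and the estimate follows.

(ii) Fix a small $\rho>0$, and let $m=\inf_{B_\rho}v$ and $\tilde v=(v-m)\chi_{B_\rho}\ge0$. The functions $\tilde v$ and $v-m$ differ by an element of $L^1_\alpha$ that vanishes in $B_\rho$. Hence $\M^-(\tilde v)\le A_\rho$ in $B_{\rho/2}$ for some finite $A_\rho\ge0$. By (i), for $r<\rho/4$,
\[
\frac1{|B_r|}\int_{B_r}|v-m|\le C\big(v_*(0)-m+A_\rho r^{2\alpha}\big).
\]
Let $r\to0$ and then $\rho\to0$, noting that $m\to v_*(0)$.
\end{proof}

\section{The Fundamental Solutions in Cones}\label{sec:fund}

Homogeneous functions are given the value $0$ at the origin. If $u\ge0$ is $-\beta$ homogeneous, then
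\begin{equation}\label{polar}
\|u\|=J(\beta)\int_{S^{N-1}}u,\qquad J(\beta)=\int_0^\infty\frac{t^{N-1-\beta}}{(1+t)^{N+2\alpha}}\dd t .
\end{equation}
The function $J$ is finite exactly on $I=(-2\alpha,N)$, and it tends to infinity at both ends of $I$. We put $h_\beta(x)=|x|^{-\beta}$. On $S^{N-1}$ the function $\M^+(h_\beta)$ is a constant $c(\beta)$, which is continuous in $\beta\in I$ by \eqref{cont}.

For $\beta\in I$, let $\Sup_\beta$ be the set of $-\beta$ homogeneous functions $u$ such that
\begin{itemize}
\item $u$ is lower semicontinuous in $\R^N\setminus\{0\}$ and bounded on $S^{N-1}$;
\item $u>0$ and $\F(u)\le0$ in $\Cw$, while $u=0$ outside $\Cw$.
\end{itemize}
By \eqref{scale}, it is enough to check $\F(u)\le0$ at points of $\omega$. We call $u\in\Sup_\beta$ \emph{strict} if there is $c>0$ such that $\F(u)\le-c$ at every point of $\omega$. We set
\[
\Sigma=\{\beta\in I:\ \Sup_\beta\ne\emptyset\},\qquad\beta^-=\inf\Sigma,\qquad\beta^+=\sup\Sigma .
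\]

Strict supersolutions will come from the following case of \eqref{gain}. Let $u\in\Sup_\beta$ and $v\le u$, and let $\psi$ be a lower test function for $v$ at $x\in\omega$. Then
\begin{equation}\label{lower}
\F(\psi)(x)\le-c_0\|u-v\|\qquad\text{if }\psi(x)=u(x).
\end{equation}

\begin{lemma}\label{lem:open}
If $\Sup_\beta$ has a strict element, then $\beta$ is an interior point of $\Sigma$. This is the case for $\beta=0$.
\end{lemma}

\begin{proof}
Let $u\in\Sup_\beta$ satisfy $\F(u)\le-c$ on $\omega$. For $\gamma\in I$ and $\theta\in(0,1)$, set $w=u^\theta h_\gamma^{1-\theta}$. Given $x\in\omega$, the inequality between the geometric and arithmetic means gives
\[
\frac w{w(x)}\le\theta\,\frac u{u(x)}+(1-\theta)h_\gamma,\qquad\text{with equality at }x .
\]
So if $\psi$ is a lower test function for $w$ at $x$, then $\psi/w(x)-(1-\theta)h_\gamma$ is one for $\theta u/u(x)$. Therefore
\[
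\frac{\F(\psi)(x)}{w(x)}\le-\frac{\theta c}{\sup_\omega u}+(1-\theta)c(\gamma).
\]
For all $\theta$ close to $1$ the right side is negative, and then $w\in\Sup_{\theta\beta+(1-\theta)\gamma}$. Taking one $\gamma$ on each side of $\beta$ proves the first assertion.

For the second, apply \eqref{gain} to the constant function $1$. It gives $\F(\chi_{\Cw})\le-c_0\|1-\chi_{\Cw}\|$ on $\omega$, and this number is negative by \eqref{density}.
\end{proof}

\begin{lemma}\label{lem:compact}
The set $\Sigma$ is a compact subset of $(-2\alpha,N)$.
\end{lemma}

\begin{proof}
Fix $e\in\omega$ and a ball $B=B_r(e)$ with $B_{2r}(e)\subset\Cw$. Let $u\in\Sup_\beta$ with $\|u\|=1$. The constants below do not depend on $u$ or $\beta$. By Lemma~\ref{lem:harnack}(i), $u\ge c_1>0$ in $B$. Then \eqref{polar} gives $J(\beta)\le C$, so $\Sigma$ lies in a compact subinterval of $I$.

Next we check that $v=\min\{u,Mh_\beta\}$ belongs to $\Sup_\beta$ for a fixed large $M$. Let $\psi$ be a lower test function for $v$ at $x\in\omega$. If $v(x)=u(x)$, then $\F(\psi)(x)\le0$. Otherwise $\psi$ touches $Mh_\beta$ from below at $x$, and for $0<\rho<1/4$ inequality \eqref{touch} gives
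\[
\F(\psi)(x)\le Mc(\beta)-2\lambda\int_{\rho<|y-x|<1/2}\frac{(Mh_\beta-u)(y)}{|x-y|^{N+2\alpha}}\dd y
\le M\big(C-c\rho^{-2\alpha}\big)+C\rho^{-N-2\alpha}.
\]
This is negative if we choose first $\rho$ small and then $M$ large. Increasing $M$, we also have $v\ge c_1$ in $B$.

Now let $\beta_j\in\Sigma$ converge to $\beta$, and take $v_j\in\Sup_{\beta_j}$ with $v_j\le M$ on $S^{N-1}$ and $v_j\ge c_1$ in $B$. The function
\[
u(x)=\liminf_{j\to\infty,\ y\to x}v_j(y),\qquad x\ne0,
\]
is lower semicontinuous and $-\beta$ homogeneous. It vanishes outside $\Cw$, and it satisfies $0\le u\le M$ on $S^{N-1}$ and $u\ge c_1$ in $B$.

To see that $\F(u)\le0$, let $\psi$ be a lower test function for $u$ at $x\in\omega$, and let $D\subset\Cw$ be a small closed ball centered at $x$. Subtracting $\ep\min\{|\cdot-x|^2,1\}$ and letting $\ep\to0$ at the end, we may assume $\psi<u$ in $D\setminus\{x\}$. Then, along a subsequence, $v_j-\psi$ attains its minimum $m_j$ over $D$ at a point $x_j$, where $x_j\to x$ and $m_j\to0$. Put
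\[
\psi_j=\psi+m_j\ \text{ in }D,\qquad\psi_j=\min\{\psi,v_j\}\ \text{ outside }D .
\]
For large $j$ this is a lower test function for $v_j$ at $x_j$. Since $\liminf v_j\ge\psi$ and $|\psi_j|\le|\psi|+|m_j|$, dominated convergence gives $\psi_j\to\psi$ in $L^1_\alpha$. By \eqref{cont}, $\F(\psi)(x)\le0$.

Finally, $u$ cannot vanish at a point of $\omega$, for then \eqref{gain} with $\psi=0$ would give $\|u\|=0$. Hence $u\in\Sup_\beta$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:critical}
If $\Sup_\beta$ has no strict element, then every $u\in\Sup_\beta$ is continuous in $\R^N\setminus\{0\}$ and solves \eqref{problem}.
\end{lemma}

\begin{proof}
We claim that $\F(u)\ge0$ at every point $x_0\ne0$, including the points of $\partial\Cw$. Suppose instead that $\F(\psi)(x_0)<0$ for an upper test function $\psi$ at $x_0$. Then $\psi(x_0)>0$, since otherwise $x_0$ would be a global minimum of $\psi$.

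By \eqref{cont}, there is a closed ball $D\not\ni0$, centered at $x_0$, near which $\psi$ is $C^2$ and on which $\psi>0$ and $\F(\psi)<0$. Take a smooth $\eta\ge0$, supported in the interior of $D$, with $\eta(x_0)=1$. For small $\ep>0$, the function $\xi=\psi-\ep\eta$ satisfies
\[
\xi>0\ \text{ and }\ \F(\xi)\le-c<0\ \text{ in }D,\qquad\xi\ge u\ \text{ outside }D,\qquad\xi(x_0)<u^*(x_0).
\]
We lower $u$ by $\xi$ and restore the homogeneity:
\[
z=\min\{u,\xi\},\qquad v(x)=\inf_{t>0}\,t^\beta z(tx).
\]
The function $z$ is lower semicontinuous away from the origin. Also, $t^\beta z(tx)\le u(x)$, with equality unless $tx\in D$. So, locally in $x\ne0$, the infimum may be restricted to a compact interval of values of $t$. It is therefore attained, and $v$ is lower semicontinuous and positive in $\Cw$. Moreover, $v$ is $-\beta$ homogeneous and $0\le v\le u$. The set $\{u>\xi\}$ is open and nonempty, so $\|u-v\|>0$.

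Let $\varphi$ be a lower test function for $v$ at $x\in\omega$. If $v(x)=u(x)$, then $\F(\varphi)(x)\le-c_0\|u-v\|$ by \eqref{lower}. If $v(x)<u(x)$, then $v(x)=t^\beta\xi(tx)$ for some $t$ with $tx\in D$, and $\varphi\le v\le t^\beta\xi(t\,\cdot)$. By \eqref{touch} and \eqref{scale},
\[
\F(\varphi)(x)\le t^{\beta+2\alpha}\F(\xi)(tx)\le-c\,\operatorname{dist}(0,D)^{\beta+2\alpha}.
\]
Thus $v$ is a strict element of $\Sup_\beta$. This contradiction proves the claim.

It remains to prove continuity. By the claim, $\M^-(-u)\le0$ in $\R^N\setminus\{0\}$, so Lemma~\ref{lem:harnack}(ii) gives
\[
\frac1{|B_r|}\int_{B_r(x_0)}|u-u^*(x_0)|\to0\qquad\text{for every }x_0\ne0 .
\]
If $x_0\in\Cw$, the same lemma applied to $u$ gives this limit with $u_*(x_0)$ in place of $u^*(x_0)$. Hence $u^*(x_0)=u_*(x_0)$. If $x_0\notin\Cw$, then $u$ vanishes on a set of positive upper density at $x_0$, by \eqref{density}. Hence $u^*(x_0)=0$.
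\end{proof}

The last lemma is needed only for uniqueness.

\begin{lemma}\label{lem:compare}
If $\Sup_\beta$ has a strict element $w$ that is continuous in $\R^N\setminus\{0\}$, then there is no fundamental solution of exponent $\beta$.
\end{lemma}

\begin{proof}
Suppose that $u$ is one. For small $\ep>0$, the function $W=w+\ep h_\beta$ is positive on all of $S^{N-1}$ and satisfies $\F(W)\le-c<0$ on $\omega$. Multiplying $u$ by a constant, we may assume $u\le W$, with equality at some $x_0\in S^{N-1}$. Necessarily $x_0\in\omega$. After decreasing $c$, we have $\F(W)\le-c$ in a closed ball $D=\overline{B_r(x_0)}\subset\Cw$.

Let $(x_j,z_j)$ maximize
\[
u(x)-W(z)-j|x-z|^2-|x-x_0|^2
\]
over $D\times D$. The maximum is nonnegative and $u\le W$, so $x_j,z_j\to x_0$. For large $j$, paraboloids touch $u$ locally from above at $x_j$ and $W$ locally from below at $z_j$. By Lemma~\ref{lem:gain}, $\F(u)(x_j)\ge0$ and $\F(W)(z_j)\le-c$ in the classical sense.

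Comparing the maximum with the values at $(x_j+y,z_j+y)$ and $(x_j-y,z_j-y)$, we get
\[
g_j(y):=\delta(u,x_j,y)-\delta(W,z_j,y)\le2|y|^2\qquad\text{for }|y|<r/2 .
\]
Hence, by \eqref{basic}, for $0<\rho<r/2$,
\[
c\le C\rho^{2-2\alpha}+\int_{|y|>\rho}\frac{P(g_j(y))}{|y|^{N+2\alpha}}\dd y .
\]
As $j\to\infty$, $g_j$ converges in $L^1_\alpha$ to $\delta(u-W,x_0,\cdot)\le0$. So $c\le C\rho^{2-2\alpha}$, which is false for small $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Existence.} By Lemmas~\ref{lem:open} and~\ref{lem:compact},
\[
-2\alpha<\beta^-<0<\beta^+<N,
\]
and the sets $\Sup_{\beta^\pm}$ are nonempty. They have no strict element, because $\beta^\pm$ are not interior points of $\Sigma$. By Lemma~\ref{lem:critical}, any $\phi^\pm\in\Sup_{\beta^\pm}$ is a fundamental solution.

\smallskip
\emph{Uniqueness of the exponents.} A fundamental solution of exponent $\beta$ lies in $L^1_\alpha$, so $\beta\in I$ by \eqref{polar}. It then belongs to $\Sup_\beta$, and so $\beta^-\le\beta\le\beta^+$. We must exclude $\beta=\theta\beta^\pm$ with $0<\theta<1$. Let $\phi=\phi^\pm$ be normalized by $\max_{S^{N-1}}\phi=1$. By Lemma~\ref{lem:compare}, it suffices to show that $w=\phi^\theta$ is a strict element of $\Sup_\beta$.

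Fix $x\in\omega$, and let $\ell$ be the tangent line to $s\mapsto s^\theta$ at $s_0=\phi(x)\in(0,1]$. Then $\F(\ell(\phi))\le0$ in $\Cw$, and $w\le\ell(\phi)$ with equality at $x$. By \eqref{gain}, $\F(w)\le-c_0\|\ell(\phi)-w\|$ at $x$. For $s\ge2$,
\[
\ell(s)-s^\theta=\theta\int_{s_0}^s\big(s_0^{\theta-1}-\tau^{\theta-1}\big)\dd\tau\ge\theta\int_1^2\big(1-\tau^{\theta-1}\big)\dd\tau>0 .
\]
The set $\{\phi\ge2\}$ has positive measure, because $\beta^\pm\ne0$. Thus $\|\ell(\phi)-w\|$ has a positive lower bound independent of $x$, and $w$ is strict.

\smallskip
\emph{Uniqueness of the solutions.} Suppose that two fundamental solutions $u,v$ of exponent $\beta^\pm$ are not proportional. Multiplying $v$ by a positive constant, we may assume that $u-v$ changes sign. By \eqref{lower}, applied to $u$ or to $v$ according to which is smaller at the given point,
\[
\F\big(\min\{u,v\}\big)\le-c_0\min\big\{\|(u-v)^+\|,\ \|(v-u)^+\|\big\}<0\qquad\text{on }\omega .
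\]
So $\min\{u,v\}$ is a strict element of $\Sup_{\beta^\pm}$, which is impossible.
\end{proof}

\begin{remark}
In \cite{NPQ}, the exponents are defined through positive homogeneous supersolutions that are continuous on $\overline{\Cw}\setminus\{0\}$ and nonnegative outside $\Cw$. Any such function belongs to $\Sup_\beta$ once it is set equal to zero outside $\Cw$, and $\phi^\pm$ are functions of this kind. So the two definitions give the same numbers.

Some condition at the lateral boundary is necessary for uniqueness. For the fractional Laplacian in a half space, $\beta^+=N-\alpha$, but $(x_N)_+^{\alpha-1}$ is also a positive homogeneous solution in the open half space.
\end{remark}

\end{document}
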